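\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\End}{\mathscr{L}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[A short proof of Berhuy's criterion]{A short proof of Berhuy's decomposability criterion in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berhuy proved that the anti-automorphism adjoint to a bilinear space of dimension four is decomposable if and only if the space has a decomposable asymmetry and trivial determinant. In this paper, we give a short and elementary proof of this theorem, based on the similitudes of quaternion norm forms. We also show that the condition on the asymmetry may be replaced by a condition on the rank and the determinant of the symmetric part of the form. Finally, one family of examples recovers the fact that neither the determinant nor cohomological invariants modulo two detect the decomposability of the space itself.
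\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

{\bf Convention. }Throughout, $F$ is a field of characteristic not two, with algebraic closure $\overline{F}$. A \textit{bilinear space} is a finite-dimensional vector space with a non-degenerate bilinear form, on which no symmetry is imposed. Anti-automorphisms are $F$-linear.

A central simple algebra with an anti-automorphism is called \textit{decomposable} if it is isomorphic to a tensor product $(A_1,\sigma_1)\otimes_F(A_2,\sigma_2)$ of two such objects of degree at least two. Likewise, a bilinear space is \textit{decomposable} if it is isomorphic to a tensor product of two bilinear spaces of dimension at least two.

For involutions on algebras of degree four, Knus, Parimala and Sridharan showed in \cite{KPS} that the determinant is the only obstruction to decomposability. Cortella and Tignol defined the determinant of an arbitrary anti-automorphism in even degree in \cite{CT}, and Berhuy asked in \cite{Ber} what becomes of the criterion in this generality. He settled the case of split algebras. To state his result, we need some definitions.

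Let $(V,b)$ be a bilinear space, and let $\End(V)$ be the algebra of endomorphisms of $V$. The \textit{adjoint anti-automorphism} $\sigma_b$ of $\End(V)$ and the \textit{asymmetry} $a_b\in\End(V)$ are defined by
\[ b(f(x),y)=b(x,\sigma_b(f)(y)) \ \mbox{ and } \ b(x,y)=b(y,a_b(x)) \]
for all $x,y\in V$ and $f\in\End(V)$. One says that $b$ has a \textit{decomposable asymmetry} if $a_b$ is conjugate to the asymmetry of a decomposable bilinear space over $F$, and that $b$ has \textit{trivial determinant} if the determinant of its matrix is a square in $F$.

\begin{thm*}[{\cite[Theorem 4.12]{Ber}}]
For a bilinear space $(V,b)$ of dimension four, $(\End(V),\sigma_b)$ is decomposable exactly when $b$ has a decomposable asymmetry and trivial determinant.
\end{thm*}

The only earlier proof that we know is the one in \cite{Ber}. For sufficiency, it parametrizes the forms with a given asymmetry by symmetric elements of the centralizer of this asymmetry. Three families of special asymmetries are treated separately, and the generic case rests on matrix identities checked with a computer algebra system. For necessity, it uses the classification of bilinear forms over $\overline{F}$ and the results of \cite{CT}.

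In this paper, we prove the theorem without any of these tools (Theorem \ref{main}). The idea is that $(\End(V),\sigma_b)$ is decomposable as soon as $b(x,y)=n(x,w(y))$, where $n$ is a symmetric form of trivial determinant and $w$ is a proper similitude of $n$. Indeed, $n$ is then similar to the norm form of a quaternion algebra, $w$ has the form $y\mapsto pyq$, and left and right multiplications provide the two factors. To find $n$, we start from the symmetric part of $b$. All that we retain from the hypothesis on the asymmetry is that this symmetric part has even rank and that its determinant is a square, possibly zero. Then either $n$ is given by a one-line formula, or a change of basis exhibits $b$ as a tensor product.

The description of similitudes by quaternions is classical: it is the exceptional isomorphism $A_1\times A_1=D_2$, which also underlies the theorem of \cite{KPS} (see \cite[\S 15]{KMRT}). We include its short proof. Apart from linear algebra and the basic theory of central simple algebras, we only need the Cartan--Dieudonn\'e theorem: every isometry of a non-degenerate symmetric form is a product of reflections along anisotropic vectors (see \cite[Chapters I, III and IV]{Lam} for this background).

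The paper is organized as follows. Section \ref{sec-lemmas} contains three lemmas on quaternion algebras, and the theorem is proved in Section \ref{sec-main}. Section \ref{sec-coh} is not needed for this proof. There, we recover by an example the two negative results of \cite{Ber} mentioned in the abstract.

{\bf Notation. }Once a basis of $V$ is chosen, we identify endomorphisms with matrices and write $b(x,y)=x^tBy$, so that
\[ \sigma_b(f)=B^{-1}f^tB \ \mbox{ and } \ a_b=B^{-1}B^t. \]
In particular, $\det(a_b)=1$, and the asymmetry of a tensor product is the tensor product of the asymmetries. Two forms are \textit{similar} if one is isomorphic to a non-zero scalar multiple of the other. This happens if and only if the corresponding algebras with anti-automorphism are isomorphic, because automorphisms of $\End(V)$ are inner and $\sigma_b$ determines $B$ up to a scalar. Finally, we set
\[ I=\begin{pmatrix}1&0\\0&1\end{pmatrix} \ \mbox{ and } \ H=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \]
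For a $2\times 2$ matrix $P$, the adjugate $\overline{P}=\tr(P)I-P$ is equal to $H^{-1}P^tH$.

\section{Some lemmas on quaternion algebras}\label{sec-lemmas}

Let $Q$ be a quaternion $F$-algebra, possibly split, with conjugation $x\mapsto\overline{x}$. Its norm form $n_Q(x,y)=\frac12\Trd(\overline{x}y)$ is symmetric. If $Q=(\alpha,\beta)$, then $n_Q\simeq\langle 1,-\alpha,-\beta,\alpha\beta\rangle$, so $n_Q$ has trivial determinant.

For $x\in Q$, let $L_x$ and $R_x$ be the left and right multiplications by $x$. Both have determinant $\Nrd(x)^2$, and their adjoints with respect to $n_Q$ are $L_{\overline{x}}$ and $R_{\overline{x}}$. They form two commuting subalgebras $L_Q\simeq Q$ and $R_Q\simeq Q^{op}$, and we have $\End(Q)=L_Q\otimes_FR_Q$.

For $p,q\in Q^\times$, we define a bilinear form on $Q$ by
\[ b_{p,q}(x,y)=n_Q(x,pyq). \]
If $N$ is the matrix of $n_Q$ and $w=L_pR_q$, the matrix of $b=b_{p,q}$ is $Nw$. Hence $\sigma_b(f)=w^{-1}\sigma_{n_Q}(f)w$ and $a_b=w^{-1}\sigma_{n_Q}(w)$, which gives
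\begin{equation}\label{model}
\sigma_b(L_x)=L_{p^{-1}\overline{x}p},\qquad \sigma_b(R_x)=R_{q\overline{x}q^{-1}},\qquad a_b=(L_p^{-1}L_{\overline{p}})(R_q^{-1}R_{\overline{q}}).
\end{equation}

\begin{lem}\label{lemmodel}
Let $(V,b)$ be a bilinear space of dimension four. Then $(\End(V),\sigma_b)$ is decomposable if and only if $b$ is similar to $b_{p,q}$ for some quaternion algebra $Q$ and some $p,q\in Q^\times$.
\end{lem}

\begin{proof}
By \eqref{model}, $L_Q$ and $R_Q$ are stable under $\sigma_{b_{p,q}}$, so the condition is sufficient.

Conversely, let $(\End(V),\sigma_b)\simeq(Q,\sigma_1)\otimes_F(Q',\sigma_2)$ be a decomposition. Both factors have degree two and their product is split, so $Q'\simeq Q^{op}$. We may therefore view $\sigma_1$ and $\sigma_2$ as anti-automorphisms of $L_Q$ and $R_Q$. By the Skolem--Noether theorem, each differs from conjugation by an inner automorphism, so they are given by the first two formulas of \eqref{model} for suitable $p,q\in Q^\times$. Thus $(\End(V),\sigma_b)\simeq(\End(Q),\sigma_{b_{p,q}})$, and $b$ is similar to $b_{p,q}$.
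\end{proof}

The next lemma is close in spirit to \cite[Lemma 2.5 and Proposition 2.9]{Ber}, but we compare asymmetries directly instead of classifying forms over $\overline{F}$.

\begin{lem}\label{lemnec}
The form $b=b_{p,q}$ has trivial determinant and a decomposable asymmetry.
\end{lem}

\begin{proof}
The determinant of $b$ is $\det(n_Q)\Nrd(p)^2\Nrd(q)^2$, which is a square.

Choose $P_1,P_2\in\mathrm{GL}_2(F)$ with the same minimal polynomials as $p$ and $q$ respectively (take scalar or companion matrices). A $2\times2$ matrix is determined up to conjugacy by its minimal polynomial. Hence, over $\overline{F}$, there are isomorphisms from $L_Q$ and $R_Q$ onto $\mathrm{M}_2(\overline{F})$ which send $L_p$ to $P_1$ and $R_q$ to $P_2$. They preserve reduced traces, so they send $L_{\overline{p}}$ to $\overline{P}_1$ and $R_{\overline{q}}$ to $\overline{P}_2$. By \eqref{model}, their tensor product sends $a_b$ to
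\[ P_1^{-1}\overline{P}_1\otimes P_2^{-1}\overline{P}_2. \]
Thus $a_b$ is conjugate to this matrix over $\overline{F}$, and therefore over $F$. Now, the binary form with matrix $HP_i$ has asymmetry $P_i^{-1}H^{-1}P_i^tH^t=-P_i^{-1}\overline{P}_i$, so the matrix above is the asymmetry of $HP_1\otimes HP_2$.
\end{proof}

Our last lemma is the classical description of the proper similitudes of $n_Q$, in the form in which we will use it.

\begin{lem}\label{lemsim}
Let $(V,b)$ be a bilinear space of dimension four and trivial determinant, with matrix $B$. Assume that there exist an invertible symmetric matrix $N$ and $\mu\in F^\times$ such that
\begin{equation}\label{key}
B^tN^{-1}B=\mu N \ \mbox{ and } \ \det(B)=\mu^2\det(N).
\end{equation}
Then $(\End(V),\sigma_b)$ is decomposable.
\end{lem}

\begin{proof}
Set $w=N^{-1}B$. Then \eqref{key} reads $w^tNw=\mu N$ and $\det(w)=\mu^2$. Since $\det(N)$ is a square, diagonalizing $N$ shows that it is similar to some $\langle 1,-\alpha,-\beta,\alpha\beta\rangle$. After scaling $B$ and $N$ by the same factor, we may thus assume that $V$ is a quaternion algebra $Q$ and that $N$ is the matrix of $n_Q$. Then $b(x,y)=n_Q(x,w(y))$.

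The quaternion $e=w(1)$ has reduced norm $\mu$. Hence $g=L_e^{-1}w$ is an isometry of $n_Q$ of determinant $1$ which fixes $1$. By the Cartan--Dieudonn\'e theorem, its restriction to the space $1^\perp$ of pure quaternions is a product of an even number of reflections. The reflection of $1^\perp$ along an anisotropic vector $v$ is $x\mapsto -vxv^{-1}$, because orthogonal pure quaternions anticommute. So there exists $c\in Q^\times$ such that $g(x)=cxc^{-1}$ for all $x\in 1^\perp$, and then for all $x\in Q$. Consequently, $b=b_{ec,c^{-1}}$, and Lemma \ref{lemmodel} applies.
\end{proof}

\section{Determinant, symmetric part and decomposability}\label{sec-main}

We are ready to prove Berhuy's theorem, which is the equivalence of the first two properties below.

\begin{thm}\label{main}
Let $(V,b)$ be a bilinear space of dimension four with matrix $B$, and set $S=\frac12(B+B^t)$. The following properties are equivalent:
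\begin{enumerate}
\item $(\End(V),\sigma_b)$ is decomposable;
\item $b$ has a decomposable asymmetry and trivial determinant;
\item $b$ has trivial determinant, $S$ has even rank, and $\det(S)$ is a square in $F$, possibly zero.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Longrightarrow(2)$. Property $(2)$ only depends on the similarity class of $b$, so this follows from Lemmas \ref{lemmodel} and \ref{lemnec}.

\smallskip

$(2)\Longrightarrow(3)$. We have $2S=B(1+a_b)$, and $a_b$ is conjugate to $a_1\otimes a_2$ for some $a_1,a_2\in\mathrm{SL}_2(F)$. Set $t_i=\tr(a_i)$. It is enough to show that $1+a_1\otimes a_2$ has even rank and that
\begin{equation}\label{detsum}
\det(1+a_1\otimes a_2)=(t_1+t_2)^2.
\end{equation}
If $a_1=\pm I$, then $1+a_1\otimes a_2=\diag(I\pm a_2,I\pm a_2)$, and both claims are clear. Otherwise, we may conjugate $a_1$ to its companion matrix. Since $a_2^2+I=t_2a_2$, we then get
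\[ 1+a_1\otimes a_2=\begin{pmatrix}I&-a_2\\a_2&I+t_1a_2\end{pmatrix}=\begin{pmatrix}I&0\\a_2&I\end{pmatrix}\begin{pmatrix}I&-a_2\\0&(t_1+t_2)a_2\end{pmatrix}, \]
and both claims follow.

\smallskip

$(3)\Longrightarrow(1)$. If $S=0$, then $b$ is alternating, so it has matrix $I\otimes H$ in a suitable basis and is decomposable. Two cases remain.

\smallskip

\textit{The matrix $S$ has rank four. }Write $B=S(1+z)$, so that $B^t=S(1-z)$ and $z^tS=-Sz$. Since $z$ is conjugate to $-z^t$, its characteristic polynomial $\chi$ is even. Moreover, $\chi(1)=\chi(-1)=\det(B)/\det(S)=\delta^2$ for some $\delta\in F^\times$. Hence
\[ \chi(X)=(1-X^2)^2-\tau(1-X^2)+\delta^2 \]
for some $\tau\in F$. Choose the sign of $\delta$ so that $\nu=\tau+2\delta$ is non-zero. Completing the square, we get
\[ \chi(X)=(1+\delta-X^2)^2-\nu(1-X^2). \]
Set $u=1+\delta-z^2$, and let $\theta\in\overline{F}$ be a square root of $1+\delta$. The Cayley--Hamilton theorem and the factorization $u=(\theta-z)(\theta+z)$ give
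\[ u^2=\nu(1-z^2) \ \mbox{ and } \ \det(u)=\chi(\theta)^2=\nu^2\delta^2. \]
Thus $N=Su$ is invertible, and it is symmetric because $u$ is a polynomial in $z^2$. Finally,
\[ B^tN^{-1}B=S(1-z)u^{-1}(1+z)=\nu^{-1}N \ \mbox{ and } \ \det(N)=\nu^2\det(B). \]
So \eqref{key} holds with $\mu=\nu^{-1}$, and we conclude by Lemma \ref{lemsim}.

\smallskip

\textit{The matrix $S$ has rank two. }In a basis whose last two vectors span $W=\ker(S)$, we have
\[ B=\begin{pmatrix}T+rH&C\\-C^t&\lambda H\end{pmatrix}, \]
where $r,\lambda\in F$ and $T$ is symmetric and invertible.

If $\lambda=0$, then $C$ is invertible since $B$ is, and $b$ itself is decomposable:
\[ P^tBP=\begin{pmatrix}T&T\\-T&0\end{pmatrix}=\begin{pmatrix}1&1\\-1&0\end{pmatrix}\otimes T, \ \mbox{ where } P=\begin{pmatrix}I&0\\-\frac r2C^{-1}H&C^{-1}T\end{pmatrix}. \]

If $\lambda\neq0$, the alternating part of $b$ is non-degenerate on $W$. Taking the first two basis vectors in the orthogonal of $W$ for this alternating form, and rescaling the last one, we may assume that $B=\diag(T+rH,H)$. Set $d=\det(T)$. Then $\det(B)=d+r^2=\delta^2$ for some $\delta\in F^\times$, and we take $N=\diag(T,\delta^{-1}T)$. Since $-HT^{-1}H=d^{-1}T$, we get
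\[ B^tN^{-1}B=\diag\Bigl(T+\frac{r^2}{d}T,\ \frac{\delta}{d}T\Bigr)=\frac{\delta^2}{d}N \ \mbox{ and } \ \det(N)=\frac{d^2}{\delta^2}. \]
So \eqref{key} holds with $\mu=\delta^2/d$, and we conclude again by Lemma \ref{lemsim}.
\end{proof}

\begin{rem}
In rank four, $1-z^2$ satisfies a quadratic equation with constant term $\delta^2$, and $u$ is its square root up to a scalar. The choice of $u$ is modelled on the well-known formula $(M+\delta I)^2=(\tr(M)+2\delta)M$ for a $2\times2$ matrix $M$ of determinant $\delta^2$.
\end{rem}

\section{Indecomposable spaces and cohomological invariants}\label{sec-coh}

It is also shown in \cite{Ber} that $(\End(V),\sigma_b)$ may be decomposable while $(V,b)$ is not, and that cohomological invariants modulo two do not always detect the decomposability of $(V,b)$. These facts are derived there from more general results on number fields and on the invariants of the group of similitudes, which we do not reprove. To obtain the two facts themselves, one family of forms is enough.

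In this section, $F$ has characteristic zero. For $\lambda\in F^\times$, let $\psi_\lambda$ be the form with matrix
\[ \diag(3I+4H,\ 5\lambda I). \]
It satisfies property $(3)$ of Theorem \ref{main}, so its adjoint anti-automorphism is decomposable. Its asymmetry $a=\diag\bigl(-\frac1{25}(7I+24H),I\bigr)$ does not depend on $\lambda$.

\begin{prop}\label{family}
The forms $\psi_\lambda$ and $\psi_{\lambda'}$ are similar if and only if $\lambda/\lambda'$ is a sum of two squares. The form $\psi_\lambda$ is decomposable if and only if $\lambda$ or $-\lambda$ is a sum of two squares.
\end{prop}

\begin{proof}
The non-zero sums of two squares form a group, which consists of the scalars $m$ such that $mI$ is congruent to $I$. Hence the first condition is sufficient. Conversely, an isomorphism from $m\psi_\lambda$ to $\psi_{\lambda'}$ commutes with $a$, so it preserves the two blocks, which are the image and the kernel of $a-1$. Comparing symmetric parts on each block shows that $m$ and $m\lambda/\lambda'$ are sums of two squares. Therefore, so is $\lambda/\lambda'$.

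It remains to show that $\psi_\lambda$ is decomposable if and only if it is similar to $\psi_1$ or $\psi_{-1}$. Let $(e_1,e_2)$ be the canonical basis of $F^2$, and set $e_{ij}=e_i\otimes e_j$. In the basis $(e_{11}-e_{22},\,e_{12}+e_{21},\,e_{11}+e_{22},\,e_{12}-e_{21})$, the tensor square of $xI+yH$ has matrix
\[ 2\,\diag\bigl((x^2-y^2)I+2xyH,\ (x^2+y^2)I\bigr). \]
Thus $\psi_1$ and $\psi_{-1}$ are similar to the tensor squares of $2I+H$ and $I-2H$ respectively. The asymmetries of these two binary forms have traces $\frac65$ and $-\frac65$.

Now assume that $\psi_\lambda\simeq\varphi_1\otimes\varphi_2$ with $\varphi_1,\varphi_2$ binary, and set $t_i=\tr(a_{\varphi_i})$. We have $t_1t_2=\tr(a)=\frac{36}{25}$, and $(t_1+t_2)^2=\frac{144}{25}$ by \eqref{detsum}. Hence $t_1=t_2=\pm\frac65$. As observed in \cite[Lemma 2.2]{Ber}, a binary form whose asymmetry has trace $t\neq\pm2$ is determined by $t$ up to similarity. Indeed, it is neither symmetric nor alternating, so diagonalizing its symmetric part and rescaling brings its matrix to $\diag(1,d)+H$, and then $t=2(d-1)/(d+1)$ determines $d$. Therefore, $\varphi_1$ and $\varphi_2$ are both similar to $2I+H$ or both similar to $I-2H$, as required.
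\end{proof}

\begin{ex}
Over $\mathbb{Q}$, the forms $\psi_\ell$, where $\ell$ runs through the primes congruent to $3$ modulo $4$, are indecomposable and pairwise non-similar. Yet they have the same decomposable asymmetry, trivial determinant, and decomposable adjoint anti-automorphisms.
\end{ex}

\begin{rem}
The rational form $\diag(3I+4H,1,2)$ also has asymmetry $a$, but its determinant $50$ is not a square. So the condition on the determinant is not automatic, even when neither of the $t_i^2-4$ is a square. Here, the centralizer of $a$ has dimension six, and is larger than the tensor product of the centralizers of the two factors. The identification of these two algebras in \cite[Section 4]{Ber}, and \cite[Lemma 4.8]{Ber} which relies on it, require the additional assumption $t_1\neq\pm t_2$. The proof of Theorem \ref{main} does not use centralizers and needs no such restriction.
\end{rem}

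Let us write $H^d(E)$ for $H^d(E,\mathbb{Z}/2\mathbb{Z})$. By a \textit{cohomological invariant of degree} $d\geq1$, we mean a family of maps $\eta_E$, indexed by the field extensions $E/F$ and compatible with scalar extension, from the set of similarity classes of $E$-bilinear spaces with asymmetry conjugate to $a$ to $H^d(E)$.

\begin{coro}
Let $F=\mathbb{R}$ and $E=\mathbb{R}((X))$. The form $\psi_X$ is indecomposable over $E$, but every cohomological invariant which vanishes on all decomposable forms vanishes on $\psi_X$. In particular, no family of cohomological invariants vanishes exactly on the decomposable forms.
\end{coro}

\begin{proof}
A non-zero sum of two squares in $E$ has even valuation, so $\psi_X$ is indecomposable by Proposition \ref{family}.

We use two standard facts. If $k$ is real closed, then $H^d(k)$ has order two, with generator $(-1)^{\cup d}$. Moreover, $H^d(E)=H^d(\mathbb{R})\oplus\bigl(H^{d-1}(\mathbb{R})\cup(X)\bigr)$ (see \cite[Part I, \S 7]{GMS}). If $\eta$ is an invariant of degree $d$, we may thus write
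\[ \eta_E(\psi_X)=\varepsilon_0(-1)^{\cup d}+\varepsilon_1(-1)^{\cup(d-1)}\cup(X), \ \mbox{ where }\varepsilon_0,\varepsilon_1\in\mathbb{F}_2. \]
Over real closures of $E$ for the orderings with $X>0$ and $X<0$, this class becomes $\varepsilon_0(-1)^{\cup d}$ and $(\varepsilon_0+\varepsilon_1)(-1)^{\cup d}$ respectively. Over both fields, $\psi_X$ is decomposable by Proposition \ref{family}. Hence $\varepsilon_0=\varepsilon_1=0$ if $\eta$ vanishes on decomposable forms.
\end{proof}

\end{document}
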